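\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Perfect Sampling of Queues with Hawkes Arrivals\\ by a Single Rejection Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen showed that the steady-state workload of a stable Hawkes/GI/1 queue with light-tailed birth and service times can be sampled exactly, using a number of random variables that has a finite exponential moment. We give a short, self-contained proof under the same assumptions. The workload is determined by a finite list of clusters whose density is proportional to one Poisson probability. Ordinary acceptance-rejection samples this list, so the algorithm is a geometric number of i.i.d.\ trials and the exponential moment follows at once. In an appendix we also prove the theorem directly for Chen's original algorithm.
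\end{abstract}

\section{Introduction}
A Hawkes process describes traffic in which each arrival may trigger further arrivals. When it feeds a single server, the inter-arrival times are dependent, and the classical formulas for the steady-state workload no longer apply. Perfect sampling gives access to this distribution without initialization bias.

For the Hawkes process itself, exact simulation goes back to M{\o}ller and Rasmussen \cite{MR}. Chen \cite{Chen} obtains finite expected cost by exponential tilting, and Chen and Wang \cite{CW} treat the multivariate case. Petrillo \cite[Supplement S6]{Pet} samples the clusters that meet a window by distinguishing one observed event. For the queue, the main theorem of \cite{Chen}, Theorem 2 there, provides an exact sampler whose cost has a finite exponential moment. Chen and Hong \cite{CH} use the same comparison with an M/GI/1 queue to bound steady-state moments. We know of no later proof of the sampling theorem.

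The sampler of \cite{Chen} belongs to a line of work on the maximum of a random walk with negative drift \cite{EG,BS,BC15,BC19}. It alternates downward and upward passages of an auxiliary walk, and tracks the work of unfinished clusters, until it can certify that the maximum has been seen. The upward passages are taken from \cite{BC19}, and the proof of the theorem is a reference to \cite{BC15}. Alternating passages are also the usual way to sample a walk up to a last passage time; see \cite[Section 4]{LBDM}.

Our observation is that here the path up to a last passage time can be sampled in one piece. There are two steps. First, the workload depends only on the clusters in progress at time $0$ and on a random number $n$ of earlier clusters. If $T$ is the total work of all these clusters and $\lambda$ is the immigration rate, their density is proportional to $\pi_n(\lambda T)$, where
\[
\pi_n(x)=e^{-x}x^n/n!,\qquad \pi_0(0)=1 .
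\]
Second, for $\theta>0$,
\begin{equation}\label{eq:key}
\pi_n(\lambda T)=\Big(\frac{\lambda}{\lambda+\theta}\Big)^{n}\cdot e^{\theta T}\cdot\pi_n\big((\lambda+\theta)T\big).
\end{equation}
The three factors are the algorithm: draw a geometric $n$, tilt every cluster by its work, and accept with probability $\pi_n((\lambda+\theta)T)$. This needs no running maximum, no conditioned random walk and no estimate of passage times.

Several ingredients are borrowed. Algorithm \ref{alg:hawkes}, the two tilted cluster laws, the ordering of clusters by their last events and the bound by whole-cluster work are from \cite{Chen}. Tilting a Galton--Watson tree through its likelihood is standard \cite{Janson}. Cutting a compound Poisson path at its last visit to a level is classical in risk theory \cite{G88,G90}. Our contribution is to turn that cut into a rejection sampler through \eqref{eq:key}. Beyond the standard description of the model, the proofs use only elementary properties of Poisson and branching processes, the law of large numbers and Chernoff's bound.

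Section \ref{sec:model} sets up the model. Section \ref{sec:alg} proves the two results of \cite{Chen} as Theorems \ref{thm:hawkes} and \ref{thm:queue}, the second with the new sampler, and Section \ref{sec:concl} concludes. Appendix \ref{app:tilt} contains the tilting computation. Since \cite{Chen} states its main theorem for one particular algorithm, Appendix \ref{app:orig} proves it for that algorithm too. Nothing else depends on Appendix \ref{app:orig}.

\section{Model and Assumptions}\label{sec:model}
\subsection{Hawkes Process}
Fix $\lambda>0$, $0<h<1$ and probability densities $f,g$ on $(0,\infty)$. We use the cluster representation \cite{HO} of the Hawkes process with background intensity $\lambda$ and excitation function $hf(\cdot)$, with service times attached. In \cite{Chen}, $\lambda$ and $h$ are written $\lambda_0$ and $h_1$.

\begin{definition}
A cluster $C$ with parameters $(h,f,g)$ is a Galton--Watson tree with Poisson$(h)$ offspring, whose vertices are called events. Independently, each edge carries a birth time with density $f$ and each event carries a service time with density $g$. If the cluster arrives at time $\tau$, its root occurs at $\tau$, and every other event occurs one birth time after its parent.
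\end{definition}

Let $\mu$ be the law of $C$. Its number of events $|C|$ has mean $1/(1-h)$. Write $B$ for the sum of its birth times, $K$ for the sum of its service times (its \emph{work}), and $L$ for the time from its root to its last event. Since $L$ is the sum of the birth times along one branch, $L\le B$. A cluster that arrives at $\tau$ \emph{departs} at $\tau+L$.

The stationary input with parameters $(\lambda,h,f,g)$ consists of the events of a Poisson process of pairs $(\tau,C)$, $\tau\in\mathbb R$, with intensity $\lambda\,d\tau\,\mu(dC)$. The pairs with $\tau\le 0<\tau+L$ form the set $N_0$ of clusters in progress at time $0$.

\subsection{Hawkes/GI/1 Queue}
Each event is a customer of a FIFO server working at unit rate. By Loynes' construction \cite{Loynes}, the steady-state workload, or virtual waiting time, is
\begin{equation}\label{eq:W}
W_\infty=\sup_{t\ge0}R(t),\qquad R(t)=\big(\text{total service time of the events in }[-t,0]\big)-t .
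\end{equation}
Put $\hat f(\eta)=\int e^{\eta t}f(t)\,dt$ and $f_\eta(t)=e^{\eta t}f(t)/\hat f(\eta)$, and define $\hat g$ and $g_\theta$ likewise. The assumptions are those of \cite{Chen}.

\begin{assumption}\label{as:stable}
The queue is stable: $\lambda E[K]=\frac{\lambda}{1-h}\int t\,g(t)\,dt<1$.
\end{assumption}
\begin{assumption}\label{as:light}
Both $\hat f(\theta_0)$ and $\hat g(\theta_0)$ are finite for some $\theta_0>0$.
\end{assumption}
\begin{assumption}\label{as:sim}
Exact samples from $f$, $g$ and their tilts $f_\eta$, $g_\theta$ are available.
\end{assumption}

As in \cite{Chen}, deterministic constants are computed beforehand, and the \emph{cost} of an algorithm is the number of random variables it generates.

Call a random variable $Z\ge0$ \emph{light} if $E[e^{\delta Z}]<\infty$ for some $\delta>0$, that is, if its tail decays exponentially. A sum of two light variables is light. So is a sum of a light number $\sigma$ of i.i.d.\ light variables $Z_i$, however $\sigma$ depends on them. Indeed,
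\begin{equation}\label{eq:sum}
P(Z_1+\dots+Z_\sigma>cn)\le P(\sigma>n)+P(Z_1+\dots+Z_n>cn),
\end{equation}
and for $c>E[Z_1]$ the last term decays exponentially by Chernoff's bound.

\section{Simulation Algorithms}\label{sec:alg}
One change of measure serves both algorithms. Call a pair $\eta,\theta\ge0$ \emph{admissible} if $he^{-h}\hat f(\eta)\hat g(\theta)<e^{-1}$. The function $xe^{-x}$ increases from $0$ to $e^{-1}$ on $[0,1]$. Hence all small pairs are admissible by Assumption \ref{as:light}, and each admissible pair determines a unique $h'\in[h,1)$ with
\begin{equation}\label{eq:hprime}
h'e^{-h'}=he^{-h}\hat f(\eta)\hat g(\theta).
\end{equation}

\begin{proposition}\label{prop:tilt}
Let $(\eta,\theta)$ be admissible.
\begin{enumerate}[(1)]
\item We have $E[e^{\eta B+\theta K}]=h'/(h\hat f(\eta))$, and a cluster with parameters $(h',f_\eta,g_\theta)$ has density $e^{\eta B+\theta K}/E[e^{\eta B+\theta K}]$ with respect to $\mu$.
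\item The size of a cluster is light for every offspring mean in $(0,1)$.
\end{enumerate}
\end{proposition}

The proof is a single likelihood ratio, written out in Appendix \ref{app:tilt}.

\subsection{Perfect Sampling of Hawkes Process}
Algorithm \ref{alg:hawkes} is Chen's sampler for $N_0$. It does not need Assumption \ref{as:stable}. For $\theta=0$, Proposition \ref{prop:tilt} and \eqref{eq:hprime} give
\[
\psi:=\log E[e^{\eta B}]=h'-h .
\]

\begin{algorithm}[H]
\caption{Sampling $N_0$ (Chen \cite{Chen})}\label{alg:hawkes}
\begin{algorithmic}
\REQUIRE $(\lambda,h,f,g)$, and $\eta>0$ with $(\eta,0)$ admissible
\STATE 1. Draw a Poisson process of times $\tau\le0$ with rate $\lambda e^{\psi+\eta\tau}$.
\STATE 2. Attach to each time an independent cluster with parameters $(h+\psi,f_\eta,g)$.
\STATE 3. Keep each pair independently with probability $\mathbf 1(\tau+L>0)\,e^{-\eta(\tau+B)}$.
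\STATE 4. Return the pairs kept.
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:hawkes}
The output of Algorithm \ref{alg:hawkes} has the law of $N_0$. Thus its arrival times are Poisson with rate $\lambda P(L>-\tau)$, and a cluster arriving at $\tau$ has law $\mu(\,\cdot\mid L>-\tau)$. The cost is light. Counted as in \cite{Chen}, with one variable per event and one per acceptance test, its mean is
\[
\frac{\lambda e^{\psi}(2-h-\psi)}{\eta(1-h-\psi)} .
\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:tilt}, the proposed pairs form a Poisson process with intensity $\lambda e^{\eta(\tau+B)}d\tau\,\mu(dC)$ on $\{\tau\le0\}$. The probability in Step 3 is at most $1$ because $L\le B$. Thinning leaves the intensity $\lambda\mathbf 1(\tau\le0<\tau+L)\,d\tau\,\mu(dC)$, which is that of $N_0$.

The number of proposals is Poisson with mean $\lambda e^\psi/\eta$, and their sizes are i.i.d.\ and light with mean $1/(1-h-\psi)$. This gives the stated mean. By \eqref{eq:sum} the cost is light, also when offspring numbers and service times are counted.
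\end{proof}

\subsection{Perfect Sampling of the Hawkes/GI/1 Queue}
\subsubsection{The Last Relevant Cluster}
Apart from $N_0$, only clusters that depart by time $0$ enter \eqref{eq:W}. Call them $C_1,C_2,\dots$, with departure times $-s_1>-s_2>\cdots$ and works $K_1,K_2,\dots$, and set $s_0=0$. They are independent of $N_0$, since they come from a disjoint part of the Poisson process. Moreover, the map $(\tau,C)\mapsto(\tau+L,C)$ preserves $d\tau\,\mu(dC)$. Hence $(s_i)$ is a Poisson process of rate $\lambda$, and the $C_i$ are i.i.d.\ with law $\mu$ and independent of $(s_i)$.

Let $J$ be the total work of the clusters in $N_0$, including their events after time $0$. Define
\[
T_n=J+K_1+\dots+K_n,\qquad \nu=\max\{n\ge0:\ s_n\le T_n\}.
\]
Since $N_0$ is finite and $E[K]<1/\lambda$, the law of large numbers gives $\nu<\infty$ almost surely. Let $\mathbb M$ be the measure on finite lists $(N_0,C_1,\dots,C_n)$ which, for each $n\ge0$, is the product of the law of $N_0$ and $n$ copies of $\mu$.

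\begin{proposition}\label{prop:last}
The index $\nu$ has the following properties.
\begin{enumerate}[(1)]
\item Deleting all $C_i$ with $i>\nu$ does not change $W_\infty$.
\item The list $(N_0,C_1,\dots,C_\nu)$ has density $q\,\pi_n(\lambda T_n)$ with respect to $\mathbb M$, for a constant $q>0$. Given this list, $s_1<\dots<s_\nu$ are the order statistics of $\nu$ independent uniform variables on $[0,T_\nu]$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $s_n\le t<s_{n+1}$, only $N_0,C_1,\dots,C_n$ can have events in $[-t,0]$. If $n\le\nu$, the deletion therefore leaves $R(t)$ unchanged. If $n>\nu$, then $R(t)\le T_n-s_n<0\le R(0)$ both before and after the deletion.

(2) Fix $n$ and condition on $N_0,C_1,\dots,C_n$, so that $T_n$ is a constant. Then $\nu=n$ if and only if
\begin{enumerate}[(a)]
\item exactly $n$ of the points $s_1,s_2,\dots$ lie in $[0,T_n]$, and
\item $s_{n+j}-T_n>K_{n+1}+\dots+K_{n+j}$ for all $j\ge1$.
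\end{enumerate}
Event (a) has probability $\pi_n(\lambda T_n)$. Given (a), the first $n$ points are ordered uniforms on $[0,T_n]$. Independently of them, $(s_{n+j}-T_n,K_{n+j})_{j\ge1}$ has the unconditional law of $(s_j,K_j)_{j\ge1}$. So, given (a), event (b) is independent of the first $n$ points and has the constant probability
\[
q=P(s_j>K_1+\dots+K_j\text{ for all }j\ge1).
\]
Finally, $q>0$ because $\nu$ is finite.
\end{proof}

\subsubsection{Perfect Sampling Algorithm for $W_\infty$}
Put
\[
\phi=E[e^{\theta K}],\qquad r=\frac{\lambda\phi}{\lambda+\theta}.
\]
At $\theta=0$, $r$ equals $1$ and has derivative $E[K]-1/\lambda<0$. We may therefore fix an admissible pair $\eta,\theta>0$ with $r<1$.

By Proposition \ref{prop:tilt} for the pair $(0,\theta)$, we have $h\phi<1$, and a cluster with parameters $(h\phi,f,g_\theta)$ has density $e^{\theta K}/\phi$. By \eqref{eq:hprime},
\[
h\phi\,e^{-h\phi}\hat f(\eta)=he^{-h}\hat g(\theta)\hat f(\eta)<e^{-1}.
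\]
So Algorithm \ref{alg:hawkes} can be run with these cluster parameters and this $\eta$.

\begin{algorithm}[H]
\caption{Sampling $W_\infty$}\label{alg:queue}
\begin{algorithmic}
\REQUIRE $(\lambda,h,f,g)$, and an admissible pair $\eta,\theta>0$ with $r<1$
\STATE 1. Draw $N_0$ by Algorithm \ref{alg:hawkes} with parameters $(\lambda\phi,h\phi,f,g_\theta)$ and $\eta$.
\STATE 2. Draw $n\ge0$ with probability $(1-r)r^n$, and then independent clusters $C_1,\dots,C_n$ with parameters $(h\phi,f,g_\theta)$. Let $T_n$ be the total work of $N_0,C_1,\dots,C_n$.
\STATE 3. Accept with probability $\pi_n((\lambda+\theta)T_n)$. On rejection, start afresh at Step 1.
\STATE 4. Draw $n$ independent uniforms on $[0,T_n]$, sort them as $s_1<\dots<s_n$, and let $C_i$ depart at $-s_i$. Return \eqref{eq:W} for the finitely many events of $N_0,C_1,\dots,C_n$.
\end{algorithmic}
\end{algorithm}

The supremum in Step 4 is a maximum over $t=0$ and the finitely many $t$ for which $-t$ is an event time. We can now prove the main result.

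\begin{thm}\label{thm:queue}
Under Assumptions \ref{as:stable}--\ref{as:sim}, Algorithm \ref{alg:queue} returns an exact sample of the steady-state virtual waiting time $W_\infty$. The total number $\bar N$ of random variables it generates satisfies $E[e^{\delta\bar N}]<\infty$ for some $\delta>0$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:hawkes}, Step 1 produces a Poisson process whose intensity is finite and equals $\phi\cdot e^{\theta K}/\phi=e^{\theta K}$ times that of the original $N_0$. A Poisson process with finite intensity $\Lambda$ has law proportional to $\sum_k\Lambda^{\otimes k}/k!$. Relative to the original $N_0$, the output of Step 1 therefore has density proportional to the product of $e^{\theta K}$ over its clusters, which is $e^{\theta J}$. Hence the list proposed in Steps 1 and 2 has $\mathbb M$-density
\[
\frac{e^{\theta J}}{E[e^{\theta J}]}\,(1-r)r^n\prod_{i=1}^n\frac{e^{\theta K_i}}{\phi}
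=a\Big(\frac{\lambda}{\lambda+\theta}\Big)^ne^{\theta T_n},
\qquad a=\frac{1-r}{E[e^{\theta J}]}>0 .
\]
By \eqref{eq:key}, multiplying by the acceptance probability gives $a\,\pi_n(\lambda T_n)$. Comparing with Proposition \ref{prop:last}(2), each trial succeeds with probability $a/q>0$, and the accepted list has the law of $(N_0,C_1,\dots,C_\nu)$. Step 4 gives the departure times their correct conditional law. By Proposition \ref{prop:last}(1), the output has the law of $W_\infty$.

The cost of one trial is light, by Theorem \ref{thm:hawkes} for Step 1 and by Proposition \ref{prop:tilt}(2) and \eqref{eq:sum} for Step 2. The trials are i.i.d.\ and their number is geometric, so \eqref{eq:sum} shows that their total cost is light. Step 4 costs no more than the last trial.
\end{proof}

\begin{remark}
The algorithm never evaluates $q$ or $E[e^{\theta J}]$. It also does not need a Cram\'er root, meaning a $\theta>0$ with $r=1$.
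\end{remark}

\section{Conclusion}\label{sec:concl}
The clusters up to the last relevant one have an explicit law, and this reduces perfect sampling of the Hawkes/GI/1 queue to acceptance-rejection. The gain is in the simplicity of the sampler and of its analysis. We have run no numerical experiments and do not claim that it is faster than the sampler of \cite{Chen}; the acceptance probability $a/q$ can be small. Proposition \ref{prop:last} uses only stability and the finiteness of $N_0$, so it applies to other Poisson cluster inputs as well.

\appendix
\section{Proof of Proposition \ref{prop:tilt}}\label{app:tilt}
(1) A cluster with $k$ events has $k$ offspring numbers, which sum to $k-1$. It also has $k-1$ birth times and $k$ service times. Its likelihood ratio under $(h',f_\eta,g_\theta)$ against $(h,f,g)$ is therefore
\[
e^{-k(h'-h)}\Big(\frac{h'}{h}\Big)^{k-1}\cdot\frac{e^{\eta B}}{\hat f(\eta)^{k-1}}\cdot\frac{e^{\theta K}}{\hat g(\theta)^{k}}
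=\frac{h\hat f(\eta)}{h'}\,e^{\eta B+\theta K},
\]
by \eqref{eq:hprime}. Since $h,h'<1$, both laws live on finite clusters, so this ratio has $\mu$-mean $1$.

(2) Replace $h$ by any $x\in(h,1)$ and keep $f$ and $g$. The likelihood ratio is now $(h/x)z^{|C|}$ with $z=xe^{-x}/(he^{-h})>1$. Hence $E[z^{|C|}]=x/h<\infty$. \qed

\begin{remark}
In \cite{Chen}, $\eta$ ranges over an open interval on which $\psi$ is finite. Theorem \ref{thm:hawkes} covers every such $\eta$. Conditioning on the children of the root gives $\psi=h\hat f(\eta)e^{\psi}-h$, so $he^{-h}\hat f(\eta)=(h+\psi)e^{-(h+\psi)}\le e^{-1}$ throughout the interval. The inequality is strict because $\hat f$ is strictly increasing.
\end{remark}

\section{The Original Algorithm}\label{app:orig}
We now prove the same two conclusions for Algorithm 2 of \cite{Chen}. Let $Y_0\le J$ be the work that $N_0$ brings by time $0$, and put
\[
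Y_m=Y_0+K_1+\dots+K_m-s_m,\qquad \bar R(t)=\max_{0\le u\le t}R(u)\ge0 .
\]
As in the proof of Proposition \ref{prop:last},
\begin{equation}\label{eq:dom}
-t\le R(t)\le Y_m\qquad\text{for }s_m\le t<s_{m+1}.
\end{equation}
The quantities $\tilde R(m)$, $R(k_m)$ and $J(m)$ of \cite{Chen} are $Y_m-Y_0$, $R(s_m)$ and $Y_m-R(s_m)$. In these terms, that algorithm draws $N_0$ by Algorithm \ref{alg:hawkes}, sets $m_1=0$, and repeats the following round.
\begin{enumerate}[(i)]
\item Simulate up to the first $m_2\ge m_1$ with $Y_{m_2}\le R(s_{m_1})$. Put $M=\bar R(s_{m_2})-R(s_{m_1})\ge0$.
\item Decide whether $Y_m>Y_{m_2}+M$ for some $m>m_2$. If not, return $\bar R(s_{m_2})$. If so, extend the path to the first such $m$ and set $m_1=m$.
\end{enumerate}

For (ii), \cite{Chen} refers to the importance sampling method of \cite{BC19}; see also \cite{EG,BS}. We spell it out in a form that needs no Cram\'er root. Take $\theta>0$ with $(0,\theta)$ admissible and $r\le1$. Run a trial walk from $0$, with exponential gaps of rate $\lambda+\theta$ and clusters with parameters $(h\phi,f,g_\theta)$. Kill it with probability $1-r$ before each step. If it gets above $M$, stop it at that height $y$ and keep it with probability $e^{-\theta y}$. The answer in (ii) is yes exactly when the trial is kept, and the trial is then the extension. The usual form of the method is the case $r=1$.

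A path that first exceeds $M$ after $j$ steps, at height $y$, has likelihood ratio $e^{\theta y}r^{-j}$. It survives and is kept with probability $r^je^{-\theta y}$. These factors cancel, so (ii) is simulated exactly.

\begin{thm}
The conclusions of Theorem \ref{thm:queue} also hold for this algorithm.
\end{thm}
\begin{proof}
By the strong Markov property, we may view the retained path as an initial piece of the true input. On termination, \eqref{eq:dom} gives $R(t)\le Y_{m_2}+M\le\bar R(s_{m_2})$ for all $t\ge s_{m_2}$. So the output is $W_\infty$.

To bound the cost, let $D_m=\max_{1\le i\le m}(s_i-s_{i-1})$, with $D_0=0$. We claim that every value of $m_1$ satisfies
\begin{equation}\label{eq:m1}
Y_{m_1}\ge-D_{m_1}.
\end{equation}
This holds for $m_1=0$. In (i), the walk starts at or above $R(s_{m_1})$ and falls by at most one gap per step, so $Y_{m_2}\ge R(s_{m_1})-D_{m_2}$. Also $M\ge-R(s_{m_1})$. The index $m$ found in (ii) therefore has $Y_m>Y_{m_2}+M\ge-D_{m}$, which proves the claim.

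Put $c=2/\lambda$ and $\varepsilon=(1/\lambda-E[K])/2$. For $n\ge1$ let
\[
G_n=\{s_n\le cn\}\cap\{D_m\le\varepsilon m\text{ and }Y_m<-\varepsilon m\text{ for all }m\ge n\}.
\]
The gaps and $K$ are light, and so is $J$, by the proof of Theorem \ref{thm:queue}. Chernoff's bound and a union bound show that $1-P(G_n)$ decays exponentially. On $G_n$ we have the following.
\begin{itemize}
\item Every $m_1$ is less than $n$, by \eqref{eq:m1}. So there are at most $n$ rounds.
\item In every round $R(s_{m_1})\ge-s_n\ge-cn$. So $m_2\le\lceil cn/\varepsilon\rceil$.
\item We have $Y_m\le Y_n+s_n\le cn$ for $m\le n$, and $Y_m<0$ for $m\ge n$. So $M\le2cn$ in every round, by \eqref{eq:dom}.
\end{itemize}

For a suitable constant $c'$, a trial walk with $M\le2cn$ lasts more than $c'n$ steps with probability exponentially small in $n$. If $r<1$, this follows from the killing. If $r=1$, the trial walk has positive drift, by strict convexity of $\theta\mapsto r=E[e^{\theta(K_1-s_1)}]$, and Chernoff's bound applies.

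Only the last trial is discarded. Take a union bound over the first $n$ trials, and apply Chernoff's bound to the cluster sizes. Outside an event of exponentially small probability, the retained path and the discarded trial then contain $O(n)$ events in total. The cost of Algorithm \ref{alg:hawkes} is light, so the total cost is light.
\end{proof}

\end{document}
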